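\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{algorithm}{Algorithm}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\jv}{\langle v\rangle}

\title{Second-order approximation of ergodic limits of confined Langevin dynamics in convex and other non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The BAOAB splitting of Langevin dynamics with elastic reflection is analysed as a method for integrating against a density restricted to a bounded domain. The method takes a fixed time step $h$, evaluates one gradient per step and has no accept/reject stage. We prove that its stationary bias is $O(h^2)$, both for integrals over the domain and for integrals over its boundary. The result holds in every bounded convex domain and, more generally, whenever the boundary is locally the graph of a difference of convex functions. Observables in the domain need only be bounded and of bounded variation. Nothing is assumed about solutions of the Kolmogorov equation. Second order was previously known only for smooth boundaries, under a smoothness hypothesis on those solutions that can fail. We also prove geometric ergodicity uniformly in $h$, error bounds for time-averaging and ensemble-averaging estimators, and first-order weak convergence uniformly in time.
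\end{abstract}

\section{Introduction}

Let $G\subset\R^d$ be a bounded domain and let $\rho=e^{-U}/\int_Ge^{-U}$. Our subject is the computation of
\begin{equation}\label{targets}
\bar\varphi=\int_G\varphi(x)\rho(x)\,dx,\qquad
\bar\psi=\int_{\partial G}\psi(q)\rho(q)\,dq,
\end{equation}
where $dq$ is surface measure. The first integral is a posterior mean or probability under constraints, or an equilibrium average of a confined particle system. The second gives, for example, the force exerted on a wall. In such applications $G$ is usually defined by several inequalities, so it has edges and corners.

Both integrals are ergodic limits of confined Langevin dynamics $Z=(X,V)$. With $b=-\nabla U$ and $\gamma>0$, this process solves
\begin{equation}\label{cld}
dX=V\,dt,\qquad dV=(b(X)-\gamma V)\,dt+\sqrt{2\gamma}\,dW
\end{equation}
inside $G$. When it reaches $q\in\partial G$ with velocity $v$, the velocity becomes $v+2p\,\nu(q)$, where $\nu$ is the inward unit normal and $p=|v\cdot\nu(q)|$. The invariant law is $\mu(dx\,dv)=\rho(x)\cM(v)\,dx\,dv$, with $\cM$ the standard Gaussian density.

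We answer the following questions for the collisional version of the BAOAB scheme of \cite{LM}, a splitting method of the type introduced in \cite{LST2}.
\begin{itemize}
\item \emph{Can $\bar\varphi$ be computed with second-order bias when $G$ has corners?}

Yes. The bias is $O(h^2)$ in every bounded convex domain, and in many non-convex ones, for all bounded $\varphi$ of bounded variation (Theorem~\ref{main}).

\item \emph{Does the same trajectory give $\bar\psi$ to the same order?}

Yes. It suffices to record the momentum transferred at the collisions (Theorems~\ref{main} and~\ref{estimators}).

\item \emph{How accurate is the scheme before it reaches equilibrium?}

From an initial law with bounded density relative to $\mu$, the weak error is $O(h)$ at all times (Theorem~\ref{finite}).
\end{itemize}

Earlier work on reflection schemes for \eqref{targets} has followed two routes. The first discretizes an overdamped reflected diffusion. In smooth domains, projection has weak order $1/2$ \cite{CPS}, and the schemes of Milstein \cite{Mil} and of Bossy, Gobet and Talay \cite{BGT} have order one. Leimkuhler, Sharma and Tretyakov \cite{LST1} proved that a symmetrized random walk computes both integrals in \eqref{targets} with bias $O(h)$ when $\partial G\in C^4$. They also outlined a second-order method that shortens its steps near the boundary. Much less is known with corners. S{\l}omi\'nski \cite{Slo} obtained, up to logarithms, strong order $1/2$ in convex polyhedra and $1/4$ in general convex domains. Sampling bounds for projected schemes are given in \cite{BEL,Leh}, and convergence without a rate in rougher domains in \cite{BC,CL}.

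The second route discretizes \eqref{cld}, and the work closest to ours is \cite{LST2}. A collision causes an energy error of order $h$, so one would expect first order. Leimkuhler, Sharma and Tretyakov found that symmetric splittings nevertheless have order two, and traced this to the fact that a collision occurs, on average, in the middle of a step. Their proofs require a smooth boundary and \emph{assume} bounds on derivatives of solutions of the backward Kolmogorov equation. Already for first order they need two bounded derivatives in position. Such bounds can fail even for smooth data. Ros-Oton and Weidner \cite{RW} showed that solutions are in general not of class $C^5$ in the kinetic scaling, in which a position derivative counts three times.

Other work concerns the convergence to equilibrium of exact reflected kinetic processes \cite{DFZ,LPST}, or removes the bias by a Metropolis test \cite{AD}. We know of no published proof of even first-order bias for an unadjusted reflection scheme on a general convex polytope.

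Our proof never differentiates a solution of the Kolmogorov equation. As in \cite{MST,LST1}, the bias is expressed through a Poisson equation. As in \cite{BO,SCC}, the stationary law of the scheme is controlled by its energy error. We write the bias as a product of two first-order errors, in the spirit of the Aubin--Nitsche duality argument, plus an explicit boundary-layer term. One of the two factors is needed only in $L^1$. This matters because grazing collisions, repeated collisions and collisions near edges all have small total measure. The boundary-layer term is handled by a weak form of the mid-step cancellation of \cite{LST2}.

\section{Numerical method to approximate confined Langevin dynamics}

\subsection{Admissible domains}

Let $\delta(x)$ be the signed distance to $\partial G$, positive in $G$. At a regular boundary point, that is, one with a tangent plane, $\nabla\delta=\nu$. Let $\omega(x,\varepsilon)\le2$ be the diameter of the set of values taken by $\nabla\delta$ in the ball $B(x,\varepsilon)$.

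\begin{assumption}\label{A1}
$G$ is a bounded connected Lipschitz domain, and $\int_{\partial G}\omega(q,\varepsilon)\,dq\le C\varepsilon$ for all $\varepsilon>0$.
\end{assumption}

\begin{assumption}\label{A2}
$U\in C^3(\R^d)$, with bounded derivatives of orders one to three.
\end{assumption}

These assumptions are in force throughout. Only the values of $U$ on $\bar G$ affect the results.

\begin{lemma}
Assumption~\ref{A1} holds for a bounded connected domain that is locally the epigraph of a difference of two finite convex functions.
\end{lemma}

\begin{proof}
Let $d\ge2$, the case $d=1$ being trivial. For a convex function $f$ of $d-1$ variables,
\[
\operatorname{osc}_{B(y,\varepsilon)}\nabla f\le C\varepsilon^{2-d}\,(\Delta f)\big(\bar B(y,4\varepsilon)\big).
\]
To see this, subtract a supporting affine function, so that $f\ge0=f(y)$. By convexity, the Lipschitz constant on $B(y,\varepsilon)$ is at most $C/\varepsilon$ times the mean of $f$ over $\partial B(y,4\varepsilon)$. That mean is at most $4\varepsilon$ times the mean radial derivative, and the divergence theorem applies. Integrating in $y$ gives $O(\varepsilon)$, and this bound passes to differences of convex functions.

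Off the boundary, $\nabla\delta$ is the direction of a proximal normal at the nearest boundary point. In a chart with graph $f$, it is therefore proportional to $(-\zeta,1)$, where $\zeta$ lies in the closed convex hull of nearby values of $\nabla f$. Hence $\omega(q,\varepsilon)$ is at most $C$ times the oscillation of $\nabla f$ on a ball of radius $C\varepsilon$.
\end{proof}

The lemma covers all bounded convex domains and all bounded $C^{1,1}$ domains. It also covers domains defined by finitely many $C^2$ inequalities, provided that at each boundary point some direction strictly relaxes all active constraints to first order. An example is a component of the configuration space of hard spheres in a container, when no configuration is jammed in this sense.

We shall use three geometric facts. First, if $n$ is any value of $\nabla\delta$ in $B(x,\varepsilon)$, then
\begin{equation}\label{flat}
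|\delta(x')-\delta(x'')-n\cdot(x'-x'')|\le\omega(x,\varepsilon)\,|x'-x''|,\qquad x',x''\in B(x,\varepsilon).
\end{equation}
Second, patching the vertical directions of the Lipschitz charts gives $\varepsilon_0\in(0,1/2)$ and a smooth compactly supported vector field $\Theta$ with
\begin{equation}\label{Theta}
\Theta\cdot\nabla\delta\ge1\quad\text{on }\{|\delta|<\varepsilon_0\}.
\end{equation}
The level sets of $\delta$ in this region have uniformly bounded area. Third,
\begin{equation}\label{layer}
|\{0<\delta<\varepsilon\}|\le C\varepsilon,\qquad \int_{0<\delta<\varepsilon}\omega(x,\varepsilon)\,dx\le C\varepsilon^2 .
\end{equation}
For the last bound, average the inequality $\omega(x,\varepsilon)\le\omega(q,3\varepsilon)$ over $q\in\partial G\cap B(x,2\varepsilon)$ and use Assumption~\ref{A1}.

\subsection{The process and the algorithm}

Let $A_t$ be the billiard flow, that is, straight motion with elastic reflections.

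\begin{lemma}\label{exist}
For almost every initial state, the billiard flow and (almost surely) the process \eqref{cld} have finitely many collisions in bounded time, all transversal and at regular points. The flow $A_t$ preserves Lebesgue measure, and under this measure its collisions have intensity $p\,dq\,dv\,dt$. The law $\mu$ is invariant for \eqref{cld}, and under $\mu$ the collisions have intensity $p\,\rho(q)\cM(v)\,dq\,dv\,dt$. Here $v$ ranges over incoming velocities.
\end{lemma}

\begin{proof}
This is the usual flux construction for billiards; compare \cite{LPST}. Run \eqref{cld} on $\R^{2d}$, without the wall, under its invariant measure $\rho\cM$. If $b=0$, the position is $x+c(t)$ for a $C^1$ curve $c$ independent of $x$. The area formula for $(q,t)\mapsto q-c(t)$ shows that, for almost every $x$, the path meets $\partial G$ at a locally finite set of times, transversally and at regular points. Girsanov's theorem extends this to our $b$.

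By the Kac--Rice formula, entrances into $G$ and exits from $G$ occur at the rates $\Sigma_\pm=(v\cdot\nu)_\pm\,\rho\cM\,dq\,dv$. Every visit to $G$ has finite length. Hence the process started from $\Sigma_+$ and stopped on leaving $G$ has exit measure $\Sigma_-$ and occupation measure $\mu$. Reflection maps $\Sigma_-$ to $\Sigma_+$, so $\Sigma_+$ is a finite invariant measure for the chain of post-collision states. The times between collisions form a positive stationary sequence, and their sum diverges. The confined process is the suspension of this chain, and its invariant law is $\mu$. The same argument with $U=0$ and $\gamma=0$ applies to $A_t$, which also preserves $|v|$.
\end{proof}

\begin{algorithm}\label{alg}
Put $c_h=\sqrt{1-e^{-2\gamma h}}$ and $J_0=0$. Given $Z_k=(X_k,V_k)$, set $(x,v)=Z_k$ and do the following.
\begin{description}
\item[Step 1:] $v\leftarrow v+\frac h2b(x)$.
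\item[Step 2:] $(x,v)\leftarrow A_{h/2}(x,v)$.
\item[Step 3:] $v\leftarrow e^{-\gamma h}v+c_h\xi$, with a fresh standard Gaussian vector $\xi$.
\item[Step 4:] $(x,v)\leftarrow A_{h/2}(x,v)$.
\item[Step 5:] $v\leftarrow v+\frac h2b(x)$. Set $Z_{k+1}=(x,v)$ and $J_{k+1}=J_k+\sum_i2p_i\psi(q_i)$, where the sum runs over the collisions in Steps 2 and 4.
\end{description}
\end{algorithm}

The force in Step 5 is reused in the next Step 1. Each step maps absolutely continuous laws to absolutely continuous laws, so the chain is defined on an absorbing set of full Lebesgue measure. Statements about initial states refer to this set, or to its analogue for \eqref{cld}.

Write $Q$ for the transition operator of the chain and $P_t$ for the semigroup of \eqref{cld}. Let $J(t)$ be the sum of $2p_i\psi(q_i)$ over the collisions of \eqref{cld} up to time $t$. Lemma~\ref{exist} gives $\E_\mu J(t)=t\bar\psi$.

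Put $\jv=(1+|v|^2)^{1/2}$. On a bounded time interval let $\bar V=1+\sup|V|$ and $I=\sum_ip_i$. For the process, for the scheme, and for one step of the scheme followed by the process,
\begin{equation}\label{moments}
\E_z\bar V^k\le C_k\jv^k,\qquad \E_ze^{k\bar V}\le C_ke^{k|v|},\qquad \E_zI^k\le C_k\jv^{2k},\qquad k\ge1.
\end{equation}
The first two bounds hold as in the whole space, because $b$ is bounded and collisions preserve speed. For the third, note that $\Theta(X)\cdot V$ increases by at least $2p_i$ at each collision. Hence $I$ is bounded by $C\bar V^2$ plus the modulus of a martingale with bounded coefficients.

\section{Computing ergodic limits}

\subsection{Estimators}

With $T=Nh$, the ensemble-averaging estimator of $\bar\varphi$ is $\E\varphi(X_N)$. The time-averaging estimators are
\[
\hat\varphi_N=\frac1N\sum_{k=0}^{N-1}\varphi(X_k),\qquad \hat\psi_N=\frac{J_N}{T}.
\]
We normalize the observables by
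\[
\sup|\varphi|+|D\varphi|(G)\le1,\qquad \sup|\psi|+\operatorname{Lip}\psi\le1,
\]
where $|D\varphi|(G)$ is the total variation. We extend $\varphi$ by zero outside $G$, which increases its variation by at most $|\partial G|$. The positive constants $h_0$, $\lambda$, $C$ depend only on $G$, $U$ and $\gamma$, and we always take $h\le h_0$.

\subsection{Convergence theorems}

\begin{theorem}\label{main}
Under Assumptions~\ref{A1} and~\ref{A2}, Algorithm~\ref{alg} has a unique absolutely continuous stationary law $\mu_h$, and
\[
|\mu_h(\varphi)-\bar\varphi|\le Ch^2,\qquad |h^{-1}\E_{\mu_h}J_1-\bar\psi|\le Ch^2 .
\]
\end{theorem}

In particular, the position marginal of $\mu_h$ is within $Ch^2$ of $\rho$ in the Wasserstein distance $W_1$. It also gives the probabilities of all convex sets with error at most $Ch^2$.

\begin{theorem}\label{estimators}
For almost every $z=(x,v)$ and all $T=Nh\ge1$,
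\begin{align*}
|\E_z\varphi(X_N)-\bar\varphi|&\le C\big(h^2+\jv^2e^{-\lambda T}\big),\\
|\E_z\hat\varphi_N-\bar\varphi|+|\E_z\hat\psi_N-\bar\psi|&\le C\big(h^2+\jv^2/T\big),\\
\E_z(\hat\varphi_N-\bar\varphi)^2+\E_z(\hat\psi_N-\bar\psi)^2&\le C\big(h^4+\jv^4/T\big).
\end{align*}
\end{theorem}

Thus a sample with bias $\varepsilon$ costs $O(\varepsilon^{-1/2}\log(1/\varepsilon))$ gradient evaluations.

\begin{theorem}\label{finite}
If the scheme and the process have the same initial law, and this law is at most $C_0\mu$, then
\[
\sup_{N\ge0}|\E\varphi(X_N)-\E\varphi(X(Nh))|\le CC_0h .
\]
\end{theorem}

The proof of Theorem~\ref{main} rests on the splitting
\begin{equation}\label{split}
\mu_h\big((Q-P_h)u\big)=(\mu_h-\mu)\big((Q-P_h)u\big)+(\mu Q-\mu)(u),
\end{equation}
where $u$ solves the Poisson equation. The left side is essentially $h$ times the bias. Lemma~\ref{onestep} shows that $(Q-P_h)u=O(h^2)$ in $L^1$, and Lemma~\ref{density} shows that $\mu_h-\mu$ has a density of size $O(h)$. Lemma~\ref{gibbs} shows that the last term is $O(h^3)$.

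\section{One-step approximation}

In this section errors are integrated against $m(dz)=e^{-|v|^2/4}\,dx\,dv$ on $G\times\R^d$.

For $z=(x,v)$, let $r$ be the first time at which the ray $x+sv$ meets $\partial G$. Put $q=x+rv$, $\nu=\nu(q)$ and $p=|v\cdot\nu|$. For fixed $v$,
\begin{equation}\label{jac}
dx=p\,dq\,dr .
\end{equation}
Let $R$ be the reflection in the tangent plane at $q$. It acts on velocities through its linear part $R_0$.

\subsection{Lemma on the number of collisions}

Let $h\le\tau\le2$ and $K\ge\jv$, and put
\[
\theta=K\big(\omega(x,4K\tau)+\sqrt\tau\big),\qquad a=v\cdot\nabla\delta(x).
\]
We call $z$ \emph{$(\tau,K)$-bad} if $|a|\le100\,\theta$ and $\delta(x)\le300\,\tau\theta$.

A path $(X_s,V_s)$ with $\dot X=V$, defined on a subinterval of $[0,\tau]$, is \emph{close} if
\[
|V_s-v|\le K\sqrt\tau,\qquad |X_s-x-sv|\le Ks\sqrt\tau .
\]
An elastically reflected path in $\bar G$ is \emph{tame} if it is close until its first collision and, between its first and second collisions, its velocity stays within $K\sqrt\tau$ of the value just after the first.

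\begin{lemma}\label{geom}
\emph{(i)} The set of $(\tau,K)$-bad states with $\jv\le K$ has Lebesgue measure at most $CK^{d+2}\tau^2$. Its intersection with $\{r\le h\}$ has measure at most $CK^{d+2}h\tau$.

\emph{(ii)} Suppose that $z$ is not bad. Then a close path that reaches $\partial G$ stays outside $\bar G$ afterwards, and a tame path has at most one collision. If $r>2\tau$, close paths lie in $G$.

\emph{(iii)} Suppose that $z$ is not bad and $r<\tau/4$. Then a close path has $X_s\in G$ for $s\le r/2$ and $RX_s\in G$ for $s\ge4r$. A tame path on $[\sigma,\tau]$ with $\sigma\le r/2$ collides at a time $r'$ such that
\[
|r'-r|\le\min\{r/10,\ 2K\tau^{3/2}/p\}.
\]
\end{lemma}

\begin{proof}
(i) For fixed $x$, the condition on $a$ confines $v$ to a set of measure $CK^{d-1}\theta$. Where $\omega(x,4K\tau)\ge\sqrt\tau$, bad states have $\theta\le2K\omega$ and $\delta\le CK\tau$. Elsewhere they have $\theta\le2K\sqrt\tau$ and $\delta\le CK\tau^{3/2}$. In both cases \eqref{layer} gives the first bound.

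If also $r\le h$, then $p\le101\,\theta\le101K(\omega(q,5K\tau)+\sqrt\tau)$. By \eqref{jac}, the measure is at most
\[
ChK^{d+1}\int_{\partial G}\big(\omega(q,5K\tau)^2+\tau\big)\,dq\le CK^{d+2}h\tau .
\]

(ii) By \eqref{flat}, $|\delta(X_s)-\delta(x)-sa|\le s\theta$ along close paths, and along the ray up to time $2\tau$. If $a\ge-100\,\theta$, then either $a>100\,\theta$ or $\delta(x)>300\,\tau\theta$. In both cases these paths stay in $G$ and $r>2\tau$.

Let $a<-100\,\theta$. Since $|a|\le K$, we have $\sqrt\tau\le1/100$, so all speeds involved are at most $2K$. By \eqref{flat}, $\delta$ decreases along a close path at a rate of at least $|a|-2\theta$. The normal speed at a collision obeys the same lower bound, and afterwards $\delta$ increases along a tame path at a rate of at least $|a|-4\theta>0$. If $r>2\tau$, then $\delta(x+sv)\ge99\,\tau\theta$ for $s\le\tau$, while close paths are within $\tau\theta$ of the ray.

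(iii) Here $a<-100\,\theta$, so $p\ge99\,\theta\ge99K\sqrt\tau$. By \eqref{flat}, both $\delta(X_s)$ and $-\delta(RX_s)$ differ from $(r-s)p$ by at most $|r-s|\theta+Ks\sqrt\tau$. All the claims follow.
\end{proof}

\subsection{Comparison with a Gaussian model}

Define
\[
P^\psi_tf(z)=\E_z[J(t)+f(Z(t))],\qquad Q^\psi f(z)=\E_z[J_1+f(Z_1)].
\]
Fix $T\in[128h,2]$ and a measurable $f$ with $|f|\le\jv^2$. Put $u_s=P^\psi_{T-s}f$, extended by zero outside $G\times\R^d$. By \eqref{moments}, $|u_s|\le C\jv^2$.

To each $z$ we attach a linear process on $\R^{2d}$. It describes the motion after the wall has been replaced by its tangent plane at $q$ and unfolded:
\begin{equation}\label{model}
\begin{gathered}
d\hat Y^x=\hat Y^v\,ds,\qquad d\hat Y^v=(\tilde b(s)-\gamma\hat Y^v)\,ds+\sqrt{2\gamma}\,d\tilde W,\\
\tilde b(s)=\begin{cases}b(x+sv),&s<r,\\ R_0\,b(R(x+sv)),&s\ge r.\end{cases}
\end{gathered}
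\end{equation}
Let $S_{\sigma,\tau}$ be its Gaussian transition kernel from time $\sigma$ to time $\tau$, and let $N^P=S_{0,h}(z,\cdot)$. Let $N^Q$ be the law of one step of Algorithm~\ref{alg} from $z$, with no wall and with the forces $\tilde b(0)$ and $\tilde b(h)$ in Steps 1 and 5. For $y=(y^x,y^v)$ put
\[
|y|_\tau=\tau^{-3/2}|y^x-x-\tau v|+\tau^{-1/2}|y^v-v|,\qquad \ell(y)=-2\psi(q)\,\nu\cdot y^v .
\]

We compare the process with the model only at times far from $r$. The \emph{horizons} $\tau_0<\dots<\tau_n$ are those numbers $T2^{-j}$, $j\ge0$, that are at least $2h$ and lie outside $[r/2,4r]$. This interval contains at most four of them, so
\[
\tau_0\le64h,\qquad \tau_{j+1}\le32\tau_j,\qquad \tau_n\ge T/16 .
\]
For a horizon $\tau$, let $F_\tau$ be the identity if $\tau<r/2$ and $F_\tau=R$ if $\tau>4r$. Put $f_\tau=u_\tau\circ F_\tau$.

\begin{lemma}\label{compare}
There are an exponent $k_0$ and functions $\eta_\tau(z)\ge0$ such that, for every $k$,
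\begin{equation}\label{eta}
\int\jv^k\eta_\tau\,dm\le C_k\tau^2,\qquad \int_{r\le h}\jv^k\eta_\tau\,dm\le C_kh\tau,
\end{equation}
and, for consecutive horizons $\sigma<\tau$ and almost every $y$,
\begin{equation}\label{defect}
|f_\sigma(y)-S_{\sigma,\tau}f_\tau(y)-\one_{\sigma<r<\tau}\,\ell(y)|\le(\jv+|y|_\sigma)^{k_0}\,\eta_\tau(z).
\end{equation}
Moreover, with errors $O(h^2)$ in $L^1(m)$,
\begin{equation}\label{first}
P^\psi_hu_h=N^PS_{h,\tau_0}f_{\tau_0}+\one_{r<\tau_0}\,\ell(z),\qquad
Q^\psi u_h=N^QS_{h,\tau_0}f_{\tau_0}+\one_{r<\tau_0}\,\ell(z).
\end{equation}
\end{lemma}

\begin{proof}
We treat the three statements together. For \eqref{defect}, let $Z$ be the process \eqref{cld} started from $F_\sigma y$ at time $\sigma$; assume for now that this state lies in $G\times\R^d$. For \eqref{first}, take $\sigma=0$, $y=z$ and $\tau=\tau_0$, and let $Z$ be either the process or one step of the scheme followed by the process. In each case the quantity to be approximated is $\E[J+u_\tau(Z_\tau)]$, where $J$ is the collision sum over $[\sigma,\tau]$.

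\emph{Unfolding.} If $\sigma<r<\tau$, let $Y=Z$ before the first collision and $Y=RZ$ from then on. Otherwise let $Y=F_\tau Z$. Transform the noise in the same way. The transformation is orthogonal and predictable, so the law of the noise does not change. Let $\hat Y$ be the model started from $y$ and driven by this noise. If $Z$ begins with a step of the scheme, let $\hat Y$ begin with the step that defines $N^Q$.

Let $K$ be the least integer exceeding a large constant times
\[
\jv+|y|_\sigma+\bar V+I+|\xi|+\tau^{-1/2}\sup_{\sigma\le s\le\tau}|W_s-W_\sigma|,
\]
where terms that do not occur are omitted. By \eqref{moments}, $\E K^k\le C_k(\jv+|y|_\sigma)^{2k}$ for all $k$. The path $Y$ is close until the first collision, and $Z$ is tame if $\sigma<r$. On the event that $z$ is $(\tau,K)$-bad, we bound all errors by $CK^2$. Off this event, Lemma~\ref{geom} shows that $Z$ has exactly one collision if $\sigma<r<\tau$ and none otherwise.

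\emph{The collision.} Suppose that there is one, at time $r'$ and at the point $q'$. Then $r'<\tau/2$ and
\[
|q'-q|\le C\min\{K\tau,\ K^2\tau^{3/2}/p\}.
\]
Put $\omega_1=\omega(q,2CK^2\tau^{3/2}/p)$. At time $r'$ the velocity $Y^v$ jumps by $O(K\omega_1)$, since $|\nu(q')-\nu|\le\omega_1$. The position $Y^x$ jumps by $2|\nu\cdot(q'-q)|$, which is $O(K\tau\omega_1)$ by \eqref{flat}.

The forces acting on $Y$ and $\hat Y$ differ by $O(1)$ between the times $r$ and $r'$, and by $O(|Y^x_s-x-sv|)$ at other times. Hence $D=(Y-\hat Y)_{3\tau/4}$ satisfies
\begin{equation}\label{D}
\frac{|D^x|}{\tau^{3/2}}+\frac{|D^v|}{\tau^{1/2}}\le CK\Big[\tau^2+\one_{r\le\tau}\Big(\frac{\omega_1}{\sqrt\tau}+\frac\tau p\Big)\Big].
\end{equation}
This also holds when there is no collision. If $Z$ begins with a step of the scheme, we must add the term
\begin{equation}\label{extra}
C\sqrt h\,\one\{|r-h|\le2K\tau^{3/2}/p\},
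\end{equation}
because Step 5 may fall between $r$ and $r'$.

At the collision we also have
\[
J=\ell(y)-2\psi(q)\,\nu\cdot\Xi+O\big(K\omega_1+K|q'-q|+K\tau\big),
\]
where $\Xi$ is the noise added to the velocity between time $\sigma$ and the earlier of $\tau$ and the first collision. By optional stopping, $\E\Xi=0$. Since $p\le K$, the remainder is at most $CK^2$ times the right side of \eqref{D}.

\emph{The last quarter.} Let $Y^\circ$ be obtained from $F_\tau Z$ by removing the wall at time $3\tau/4$. Off the bad event, $u_\tau(Z_\tau)=f_\tau(Y^\circ_\tau)$. Condition on the past up to time $3\tau/4$. We use the inequality
\[
|\pi f-\pi'f|^2\le2\,\mathrm{KL}(\pi|\pi')\,(\pi f^2+\pi'f^2)
\]
twice. It follows from the Cauchy--Schwarz inequality and the bound of Hellinger distance by relative entropy.

First replace the force on $Y^\circ$ by $\tilde b(s)$. By Girsanov's theorem, the relative entropy is at most
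\[
C\int_{3\tau/4}^\tau\E|Y_s^{\circ,x}-x-sv|^2\,ds .
\]
Then move the starting point to $\hat Y_{3\tau/4}$. In the coordinates $(\tau^{-3/2}y^x,\tau^{-1/2}y^v)$, the covariance of $S_{3\tau/4,\tau}$ is bounded above and below. So the second relative entropy is at most $C$ times the squared distance between the starting points in these coordinates. Off the bad event, the square roots of both entropies are bounded by the right side of \eqref{D}, together with \eqref{extra} where it applies.

\emph{Averaging.} Apart from \eqref{extra}, the total error is now at most $C\,\E[K^{c}\eta_\tau(z,K)]$ for a fixed $c$, where
\[
\eta_\tau(z,K)=\tau^2+\one\{z\text{ is $(\tau,K)$-bad}\}+\one_{r\le\tau}\Big(\frac{\omega_1}{\sqrt\tau}+\frac\tau p\Big).
\]
Use \eqref{jac}, and write $v$ in terms of $p$ and its tangential part. Assumption~\ref{A1} gives
\[
\int_0^K\!\!\int_{\partial G}\Big(\frac{\omega_1}{\sqrt\tau}+\frac\tau p\Big)p\,dq\,dp\le CK^3\tau .
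\]
Together with Lemma~\ref{geom}(i), this shows that the Lebesgue integral of $\eta_\tau(z,K)$ over $\{\jv\le K\}$ is at most $CK^{d+2}\tau^2$. Over $\{\jv\le K,\ r\le h\}$ it is at most $CK^{d+2}h\tau$. Therefore
\[
\eta_\tau(z)=C\sum_{K\ge\jv}K^{-d-4}\,\eta_\tau(z,K)
\]
satisfies \eqref{eta}, and Markov's inequality for the random $K$ gives \eqref{defect}.

If $F_\sigma y\notin G\times\R^d$, Lemma~\ref{geom} shows that $z$ is $(\tau,K)$-bad for an integer $K$ comparable to $\jv+|y|_\sigma$. Then \eqref{defect} holds trivially for large $k_0$.

For \eqref{first}, $\tau_0$ takes at most five values, all of order $h$. By \eqref{jac}, the term \eqref{extra} has integral $O(K^{d+1}h^2)$ over $\{\jv\le K\}$. Hence both errors are $O(h^2)$ in $L^1(m)$.
\end{proof}

\subsection{The one-step error}

We first note that
\begin{equation}\label{short}
\int\E_z|\varphi(X(T))-\varphi(x)|\,dm\le CT,\qquad T\le128h,
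\end{equation}
both for the process and, when $T\ge h$, for one step of the scheme followed by the process. A collision requires $\delta(x)\le T\bar V$, and this event contributes $O(T)$. Otherwise the path agrees with the path without the wall. For fixed $v$ and fixed noise, the displacement $D(x)$ of the latter has Lipschitz constant $O(T^2)$. The maps $x\mapsto x+sD(x)$, $0\le s\le1$, are thus uniformly bi-Lipschitz, and
\[
\int|\varphi(x+D(x))-\varphi(x)|\,dx\le C\sup|D|.
\]
The right side has expectation $O(T\jv)$, which proves \eqref{short}.

\begin{lemma}\label{onestep}
If $f$ is measurable and $|f|\le\jv^2$, then
\begin{equation}\label{long}
\int|Q^\psi P^\psi_1f-P^\psi_hP^\psi_1f|\,dm\le Ch^2 .
\end{equation}
For $0\le t\le1$,
\begin{equation}\label{early}
\int|(Q-P_h)P_t\varphi|\,dm\le C\Big(\frac{h^2}{\sqrt{t+h}}+\frac{h^3}{(t+h)^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
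Put $T=t+h$, with $t=1$ for \eqref{long}. For \eqref{early} take $f=\varphi$ and $\psi=0$. If $T<128h$, the claim follows from \eqref{short}, so let $T\ge128h$.

Compare the Gaussian laws $N^P$ and $N^Q$. In each coordinate, both have velocity variance $c_h^2$, position--velocity covariance $\gamma h^2+O(h^3)$, and position variance $O(h^3)$. If $r>h$, then $\tilde b$ is Lipschitz on $[0,h]$ with constant $C|v|$. The mean velocities then differ by $O(h^2\jv)$ and the mean positions by $O(h^3\jv)$. If $r\le h$, the differences are $O(h\jv)$ and $O(h^2\jv)$.

Let $\tau\ge2h$, and use the centred and scaled coordinates that define $|\cdot|_\tau$. The laws $N^PS_{h,\tau}$ and $N^QS_{h,\tau}$ have means $O(\jv)$ and covariances bounded above and below. Their means and covariances differ by $O(\jv\alpha_\tau)$, where
\[
\alpha_\tau=\frac{h^3}{\tau^3}+\frac{h^2+h\one_{r\le h}}{\sqrt\tau}.
\]
Interpolating these parameters linearly, we find that $N_\tau=(N^Q-N^P)S_{h,\tau}$ has, in the same coordinates, a density bounded by
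\begin{equation}\label{gauss}
C_k\,\alpha_\tau\jv^{k+1}(1+|y|_\tau)^{-k}\qquad\text{for every }k.
\end{equation}

By \eqref{first}, it suffices to estimate
\[
N_{\tau_0}f_{\tau_0}=\sum_{j<n}N_{\tau_j}\big(f_{\tau_j}-S_{\tau_j,\tau_{j+1}}f_{\tau_{j+1}}\big)+N_{\tau_n}f_{\tau_n}.
\]
The term $\ell$ in \eqref{defect} occurs for at most one $j$. For that $j$ we have $r>h$, so $N_{\tau_j}\ell=O(h^2\jv)$. By \eqref{eta}, \eqref{defect} and \eqref{gauss}, the rest of the sum has $L^1(m)$ norm at most
\[
C\sum_{\tau=T2^{-j}\ge2h}\Big(\frac{h^3}{\tau}+h^2\tau^{3/2}+h^2\tau^{1/2}\Big)\le Ch^2 .
\]

It remains to bound $N_{\tau_n}f_{\tau_n}$. By \eqref{jac}, $\int_{r\le s}\jv^k\,dm\le C_ks$. For $t=1$, \eqref{gauss} therefore gives $O(h^2)$, which proves \eqref{long}.

For \eqref{early}, the set $\{r\le2T\}$ contributes $O(h^3/T^2+h^2/\sqrt T)$ in the same way. On $\{r>2T\}$ we have $\tau_n=T$ and $f_T=\varphi$. Since $N_T$ has total mass zero, we may subtract $\varphi(x+Tv)$ from $f_T$. Now
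\[
\int|\varphi(x+Tv+T^{3/2}\zeta)-\varphi(x+Tv)|\,dx\le CT^{3/2}|\zeta|,
\]
so by \eqref{gauss} this set contributes $O(h^3T^{-3/2}+h^2T)$.
\end{proof}

\section{Error analysis for the stationary measure}

\subsection{Ergodicity}

We use Harris' theorem in the following form \cite{HM,HMS}. Suppose that a Markov kernel $\Pi$ and a function $w\ge1$ satisfy $\Pi w\le\vartheta w+C_1$ with $\vartheta<1$. Suppose also that
\[
\sup_A|\Pi(z,A)-\Pi(z',A)|\le1-c\quad\text{whenever }w(z)+w(z')\le\frac{4C_1}{1-\vartheta}.
\]
Then $\Pi$ has a unique invariant law $\pi$, and $|\Pi^kf-\pi f|\le Ce^{-\lambda k}w$ for $|f|\le w$. The constants depend only on $\vartheta$, $C_1$ and $c$.

\begin{lemma}\label{mixing}
Algorithm~\ref{alg} has a unique absolutely continuous stationary law $\mu_h$. If $|f|\le\jv^2$, then
\[
|P_tf-\mu f|\le Ce^{-\lambda t}\jv^2,\qquad |Q^kf-\mu_hf|\le Ce^{-\lambda kh}\jv^2 .
\]
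The bound for $Q$ also holds with $e^{|v|^2/8}$ in place of $\jv^2$ throughout.
\end{lemma}

\begin{proof}
Collisions preserve speed and $b$ is bounded. Hence $P_t\jv^2\le e^{-\gamma t}\jv^2+C$, and Gaussian integration gives
\begin{equation}\label{drift}
Q\jv^2\le(1-\gamma h)\jv^2+Ch,\qquad Qe^{s|v|^2}\le e^{Ch}e^{s(1-\gamma h/4)|v|^2},\quad 0<s\le\tfrac14 .
\end{equation}
We apply Harris' theorem to $P_3$ and $Q^{\lceil3/h\rceil}$. It remains to check the total variation condition for initial speeds in a bounded set, uniformly in $h$. The constants below depend on this set.

\emph{Leaving the wall.} Add the drift $\Gamma(\Theta(X)-V)$ to the velocity, with a large constant $\Gamma$. For the scheme, add $h$ times this drift in Step 3. By \eqref{Theta}, collisions decrease $|V-\Theta(X)|^2$. Between collisions its mean rate of change is at most $(C-\Gamma)|V-\Theta(X)|^2+C$; for the scheme this holds over each step when $h$ is small. Therefore
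\[
\E\int_0^1|V-\Theta(X)|^2ds\le C/\Gamma .
\]
If the path stays in $\{\delta<\varepsilon_0\}$ up to time $1$, then \eqref{Theta} gives $\int_0^1|V-\Theta(X)|\,ds\ge1-\varepsilon_0$. So for a fixed large $\Gamma$, the modified path reaches $\{\delta\ge\varepsilon_0\}$ by time $1$ with probability at least $1/2$. Its law has relative entropy at most $C\Gamma$ with respect to the original law. Hence the original path does the same with probability bounded below. By \eqref{moments}, we may also require its speed to stay bounded.

\emph{The interior.} Now start from a compact subset of $G\times\R^d$ and run for a time in $[1,4]$. Fix a ball $B\Subset G\times\R^d$. Without wall and force, the path is Gaussian, and its endpoint density is bounded below on $B$. Conditionally on the endpoint, the position stays in a fixed compact subset of $G$ with probability bounded below. For the process this follows from the support of the Gaussian bridge, the connectedness of $G$, and compactness. For the scheme it follows because its Gaussian bridges converge weakly to those of the process, locally uniformly in the data.

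The law without force has bounded relative entropy with respect to the law with force. For the process this is Girsanov's theorem. For the scheme, use the coordinate $\tilde x=x+h^2b(x)/4$. Then
\[
\tilde X_{k+1}=\tilde X_k+\tfrac h2(V_k+V_{k+1}),
\]
exactly as when $b=0$. Moreover, $V_{k+1}$ differs from $e^{-\gamma h}V_k+c_h\xi$ by a shift of size $O(h)$, whose Lipschitz constant as a function of that vector is $O(h^2)$. This gives relative entropy $O(h)$ per step.

Consequently, a set $A$ with $|A\cap B|\ge|B|/2$ is reached at the final time with probability at least $c>0$, from every initial state considered. For the scheme, $A$ is read in the coordinates $(\tilde x,v)$. Every set or its complement has this property, which proves the total variation condition. Finally, $\mu_h$ is absolutely continuous because it is the total variation limit of $\mu Q^k$.
\end{proof}

\subsection{The stationary density}

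Let $\cE$ be the total change of $U(x)+|v|^2/2$ during Steps 1, 2, 4 and 5. Let $(x_s,v_s)$, $0\le s\le h$, be the path followed in Steps 2--4, and put $g_s=v_s\cdot\nabla U(x_s)$. Then
\[
\cE=\int_0^hg_s\,ds-\frac h2(g_0+g_h)+\frac{h^2}8\big(|b(x_h)|^2-|b(x_0)|^2\big).
\]
The first two terms equal $\int_0^h(h/2-s)\,dg_s$, and the jump of $g$ in Step 3 has weight zero. With $s_i$ the collision times, we obtain
\begin{equation}\label{energy}
\cE=\sum_i(h-2s_i)\,p_i\,\nu(q_i)\cdot\nabla U(q_i)+\int_0^h\Big(\frac h2-s\Big)D^2U(x_s)[v_s,v_s]\,ds+O(h^3\bar V).
\end{equation}
The two formulas give $|\cE|\le Ch\bar V$ and $|\cE|\le C(hI+h^2\bar V^2)$, where $I$ and $\bar V$ refer to this step.

Write $\check f(x,v)=f(x,-v)$ and $\hat Qf(z)=\E_z[e^{-\cE}f(Z_1)]$. Then
\begin{equation}\label{adjoint}
(\check f\mu)\,Q=(\hat Qf)^{\vee}\mu .
\end{equation}
Indeed, each deterministic step preserves Lebesgue measure and is inverted by conjugation with $v\mapsto-v$. Step 3 is reversible for $\mu$ and commutes with this map. The order of the steps is symmetric.

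\begin{lemma}\label{density}
We have $|d\mu_h/d\mu-1|\le Che^{|v|^2/8}$, and hence $|\mu_h-\mu|\le Ch\,m$. If the law of $Z_0$ is at most $C_0\mu$, then the law of every $Z_k$ is at most $CC_0m$.
\end{lemma}

\begin{proof}
Let $w=e^{|v|^2/8}$ and $\|f\|_w=\operatorname{ess\,sup}|f|/w$. Fix a large $T$, put $N=\lceil T/h\rceil$, and let $\cE_N$ be the sum of $\cE$ over $N$ steps. Then
\[
|\cE_N|\le C_T\bar V,\qquad |\cE_N|\le C_Th(I+\bar V^2).
\]
By \eqref{drift}, $Q^Nw^2\le C_Tw$. Since $|e^{-s}-1|\le|s|e^{|s|}$, H\"older's inequality and \eqref{moments} give
\[
|\hat Q^Nf-Q^Nf|\le C_Th\,e^{C_T|v|}w^{1/2}\|f\|_w\le C_T'h\,w\,\|f\|_w .
\]
With Lemma~\ref{mixing}, this yields
\[
\|\hat Q^Nf-\mu_hf\|_w\le\epsilon\|f\|_w,\qquad \epsilon=Ce^{-\lambda T}+C_T'h .
\]

By \eqref{adjoint}, $\hat Q$ preserves integrals against $\mu$. So $\mu f=0$ implies $|\mu_hf|\le\epsilon\,\mu(w)\|f\|_w$. Choosing first $T$ and then $h_0$, we get $\|\hat Q^Nf\|_w\le\frac12\|f\|_w$ whenever $\mu f=0$. The function $\hat Q^N1-1$ has mean zero and norm $O(h)$. Summing a geometric series gives $\sup_k\|\hat Q^{kN}1-1\|_w\le Ch$. Since $\mu Q^{kN}\to\mu_h$, the first claim follows.

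The same bounds show that the powers $\hat Q^{kN}$ are uniformly bounded for $\|\cdot\|_w$. For $j<N$, the Cauchy--Schwarz inequality gives $\hat Q^jw\le Ce^{C|v|}w$. This proves the second claim.
\end{proof}

\subsection{One step from the Gibbs measure}

Let $\mathcal L=v\cdot\nabla_x+(b-\gamma v)\cdot\nabla_v+\gamma\Delta_v$. Its formal adjoint in $L^2(\mu)$ is
\[
\mathcal L^*=-v\cdot\nabla_x-(b+\gamma v)\cdot\nabla_v+\gamma\Delta_v .
\]

\begin{lemma}\label{gibbs}
\emph{(i)} Suppose that $|u|\le\jv^2$ and that $\mathcal Lu$, taken in distributions on $G\times\R^d$, is a function bounded by $1$. Then $|(\mu Q-\mu)(u)|\le Ch^3$.

\emph{(ii)} $|\E_\mu J_1-h\bar\psi|\le Ch^3$.
\end{lemma}

\begin{proof}
(i) We show that the density of $\mu Q-\mu$ relative to $\mu$ equals $-\mathcal L^*\Psi$ up to $O(h^3)$, for an explicit function $\Psi$ that vanishes on the wall. Call a function \emph{negligible} if its norm in $L^1(\jv^2\mu)$ is $O(h^3)$. For functions that also depend on $\xi$, the norm includes the expectation over $\xi$.

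\emph{A smoothed normal.} On $\{0<\delta<\varepsilon_0/2\}$, let $n(x)$ be the mollification of $\nabla\delta$ at scale $h$, normalized to unit length. This is possible by \eqref{Theta}, and
\begin{equation}\label{normal}
|n-\nabla\delta|+h|\nabla n|\le C\omega(x,h).
\end{equation}
Let $\kappa=\chi(\delta)\,n\cdot\nabla U$, where the smooth cutoff $\chi$ equals $1$ on $[0,\varepsilon_0/4]$ and $0$ on $[\varepsilon_0/3,\infty)$. In this proof we write
\[
y=\delta(x),\qquad\beta=-v\cdot n,\qquad\beta'=e^{-\gamma h}\beta-c_h\,\xi\cdot n,\qquad Y=\tfrac h2(\beta+\beta').
\]
Thus $\beta$ and $\beta'$ approximate the speeds towards the wall in the two flights.

\emph{The density after one step.} We claim that, up to a negligible function,
\begin{equation}\label{profile}
\hat Q1-1=\kappa\,(2y-h\beta)\,\mathbb P(y<Y).
\end{equation}
Split the $(v,\xi)$-space according to the least integer $K$ exceeding a large constant times $\jv+|\xi|$. All bounds below grow at most exponentially in $K$, so they can be summed against the Gaussian weights. In particular, we may assume $Kh<\varepsilon_0/4$.

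If $y>Kh$, there is no collision and $y>Y$. By \eqref{energy},
\[
\cE=-\tfrac14h^2c_h\,D^2U(x)[v,\xi]+O(h^3K^3).
\]
The first term has mean zero in $\xi$. On $\{y\le Kh\}$ it is negligible by \eqref{layer}, so its contribution from $\{y>Kh\}$ is negligible too. Also $e^{-\cE}-1+\cE$ is negligible, because $\cE^2=O(h^2K^2)$ on $\{y\le Kh\}$.

Now let $y\le Kh$. Here errors of size $h^2$ are negligible, so only the collision sum in \eqref{energy} matters. Both this sum and $\kappa(2y-h\beta)\one_{y<Y}$ are $O(hK^2)$. We may therefore discard sets of measure $O(h^2)$.

Put $\epsilon=K(\omega(x,4Kh)+h)$. We discard the $(h,K)$-bad states, by Lemma~\ref{geom}(i). We also discard the set $\{|y-Y|\le Ch\epsilon\}$. For fixed $(x,\xi)$ it is a slab in $v$ of width $O(\epsilon)$, so \eqref{layer} applies.

By \eqref{flat} and \eqref{normal}, the path with the wall ignored ends at signed distance $y-Y+O(h\epsilon)$. So by Lemma~\ref{geom}(ii), on the remaining set there is exactly one collision if $y<Y$ and none otherwise. Let $s$ be its time and $p$ its normal speed.
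\begin{itemize}
\item If $s<h/2$, then $p=\beta+O(\epsilon)$ and $y=s\beta+O(h\epsilon)$.
\item If $s>h/2$, then $p=\beta'+O(\epsilon)$ and $y=h\beta/2+(s-h/2)\beta'+O(h\epsilon)$.
\end{itemize}
In both cases $(2s-h)p=2y-h\beta+O(h\epsilon)$. At the collision point, $\nu\cdot\nabla U=\kappa+O(\epsilon)$. The errors are negligible by \eqref{layer}, and \eqref{profile} follows.

\emph{The cancellation.} Put $F(y,\beta)=-y\,\E(Y-y)_+$. Then
\[
(2y-h\beta)\,\mathbb P(y<Y)-\partial_yF=\E\big[(Y-h\beta)\one_{y<Y}\big].
\]
Replacing $\one_{y<Y}$ by $\one_{y<h\beta}$ costs at most $\E(Y-h\beta)^2\le Ch^3(1+\beta^2)$ in $L^1(dy)$. Also $\E(Y-h\beta)=O(h^2|\beta|)$. So the right side has $L^1(dy)$ norm at most $Ch^3(1+\beta^2)$.

Such a function, multiplied by $\kappa$, is negligible. To see this, integrate first in $v$, which removes the dependence on $n$, and then use the coarea formula for $\delta$. By \eqref{adjoint}, the density of $\mu Q-\mu$ is therefore $\kappa\,\partial_yF(\delta,v\cdot n)$, up to a negligible function.

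\emph{The test function.} From now on $\beta=v\cdot n$. Let $\zeta$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put
\[
\Phi(y,\beta)=\zeta(\beta/\sqrt h)\,\frac{F(y,\beta)}{\beta},\qquad \Psi(x,v)=\kappa(x)\,\Phi\big(\delta(x),v\cdot n(x)\big).
\]
The variable $Y/h$ is Gaussian, with mean $(1+e^{-\gamma h})\beta/2$ and variance of order $h$. With $\bar\beta=|\beta|+\sqrt h$, direct integration gives
\[
\int_0^\infty|\partial_yF|\,dy\le Ch^2\bar\beta^2,\qquad \int_0^\infty|\partial_\beta^jF|\,dy\le Ch^3\bar\beta^{3-j},\quad j=0,1,2.
\]
It follows that $\kappa(1-\zeta)\partial_yF$, $\Psi$, $\jv\nabla_v\Psi$ and $\Delta_v\Psi$ are negligible.

The inequality $\one_{y<Y}\le e^{(Y-y)/h}$ also gives
\[
|\Phi|+|\partial_\beta\Phi|+h|\partial_y\Phi|\le Ch^2e^{2|\beta|-y/h}.
\]
Hence, by \eqref{normal},
\[
|v\cdot\nabla_x\Psi-\kappa\,\zeta\,\partial_yF|\le C\big(h\,\omega(x,h)+h^2\big)e^{C|v|-\delta/h}.
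\]
This is negligible by \eqref{layer}. We conclude that $\kappa\,\partial_yF+\mathcal L^*\Psi$ is negligible.

The function $\Psi$ is Lipschitz in $x$, smooth in $v$, of polynomial growth, and $O(\delta)$ at the wall. After cutting off and mollifying, it can be used as a test function for $\mathcal Lu$. Thus
\[
(\mu Q-\mu)(u)=-\int u\,\mathcal L^*\Psi\,d\mu+O(h^3)=-\int\Psi\,\mathcal Lu\,d\mu+O(h^3)=O(h^3).
\]

(ii) Start from $\mu$, and let $\cE(s)$ be the part of $\cE$ accumulated up to time $s<h$. As in \eqref{adjoint}, the state $(x_s,v_s)$ has density $\E e^{\cE(s)}$ relative to $\mu$, where the expectation is over the path run backwards from that state. By Lemma~\ref{exist},
\[
\E_\mu J_1=\int_0^h\!\!\int_{\partial G}\int_{v\cdot\nu<0}2p^2\,\psi(q)\rho(q)\cM(v)\,\E e^{\cE(s)}\,dv\,dq\,ds .
\]
Here $\cE(s)=\int_0^sg-hg_0/2+O(h^2)$, which is always $O(hK)$. If the backward path has no other collision, then $g$ is constant on each flight up to $O(hK^2)$, and
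\[
\cE(s)=(s-h/2)\,v\cdot\nabla U(q)+O(h^2K^2).
\]
By \eqref{flat}, another collision requires $p\le CK(\omega(q,4Kh)+\sqrt h)$. This set has measure $O(K^{d+2}h)$ for $p\,dq\,dv$, so it contributes $O(h^3)$ to the error. Since $\int_0^h(s-h/2)\,ds=0$, the claim follows.
\end{proof}

\subsection{Proofs of the convergence theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
For $t\ge1$, apply \eqref{long} with $\psi=0$ to $f=P_{t-1}\varphi-\bar\varphi$. By Lemma~\ref{mixing},
\begin{equation}\label{late}
\int|(Q-P_h)P_t\varphi|\,dm\le Ch^2e^{-\lambda t}.
\end{equation}
Let $u=\int_0^\infty(P_t\varphi-\bar\varphi)\,dt$, so that $|u|\le C\jv^2$. Starting from a compact subset of $G\times\R^d$, the probability of a collision before time $t$ is smaller than any power of $t$. Hence $\mathcal Lu=\bar\varphi-\varphi$ in distributions.

Integrating \eqref{early} and \eqref{late} in $t$ gives $\int|(Q-P_h)u|\,dm\le Ch^2$. By Lemmas~\ref{density} and~\ref{gibbs}, both terms on the right of \eqref{split} are $O(h^3)$. Since $\mu_hQ=\mu_h$, the left side equals
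\[
\mu_h(u-P_hu)=h\big(\mu_h(\varphi)-\bar\varphi\big)+\int_0^h(\mu_h-\mu)(P_t\varphi-\varphi)\,dt .
\]
The last integral is $O(h^3)$ by \eqref{short} and Lemma~\ref{density}. This proves the first estimate.

For the second, let $u(z)=\lim_{t\to\infty}(\E_zJ(t)-t\bar\psi)$. The limit exists and is $O(\jv^2)$, by \eqref{moments}, Lemma~\ref{mixing} and the identity $\E_\mu J(t)=t\bar\psi$. It satisfies $P^\psi_tu=u+t\bar\psi$, and so $\mathcal Lu=\bar\psi$ in distributions.

Put $e=Q^\psi u-P^\psi_hu$. Since $u=P^\psi_1u-\bar\psi$, \eqref{long} gives $\int|e|\,dm\le Ch^2$. Finally,
\[
\E_{\mu_h}J_1-h\bar\psi=\mu_h(e)=(\mu_h-\mu)(e)+(\mu Q-\mu)(u)+(\E_\mu J_1-h\bar\psi).
\]
Each of the three terms is $O(h^3)$, by Lemmas~\ref{density} and~\ref{gibbs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimators}]
The first bound follows from Theorem~\ref{main} and Lemma~\ref{mixing}. For the others, divide the steps into blocks of duration between $1/2$ and $2$. Let $B_j$ be the contribution of block $j$ to $T\hat\varphi_N$ or to $T\hat\psi_N$, minus its mean under $\mu_h$. By \eqref{moments}, the Markov property and Lemma~\ref{mixing},
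\[
|\E_zB_j|\le C\jv^2e^{-\lambda j},\qquad |\E_zB_jB_k|\le C\jv^4e^{-\lambda|j-k|}.
\]
Here we also used $\sup_kQ^k\jv^4\le C\jv^4$, which is proved like \eqref{drift}. Sum these bounds and apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
We have $Q^N-P_h^N=\sum_{k<N}Q^k(Q-P_h)P_h^{N-1-k}$. By Lemma~\ref{density}, the error is at most
\[
CC_0\sum_{j\ge0}\int|(Q-P_h)P_{jh}\varphi|\,dm .
\]
By \eqref{early} and \eqref{late}, this is at most $CC_0h$.
\end{proof}

\begin{remark}
Order two cannot be improved in general. If $G$ is an interval and $U$ is even about both endpoints, unfolding turns Algorithm~\ref{alg} into BAOAB on a circle. The stationary bias of that scheme generally has a non-zero $h^2$ term \cite{LMS}.
\end{remark}

\begin{remark}
We have not proved second order at finite times, where the result of \cite{LST2} remains conditional. Nor have we tracked how the constants depend on $d$, $G$ and $\gamma$. Lemmas~\ref{density} and~\ref{gibbs} use the fact that the force is a gradient.
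\end{remark}

\end{document}
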